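\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\mk}{\mathord{\#}}

\title{A Short Proof That Long Messages\\ Bridge the Interactive Capacity Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haeupler and Velingker proved that a two-party protocol whose messages have
average length $\mathrm{poly}(1/\eps)$ can be simulated at rate
$1-\Theta(H(\eps))$ when an oblivious adversary corrupts an $\eps$ fraction of
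the transmissions. Their proof follows two separately evolving parties through
a long case analysis.

We give a short proof. Our coding scheme is driven by a single stack, which
both parties recompute in every iteration from hash values sent through a tree
code. The stack changes by at most one symbol at a time, and a potential that
moves by at most one replaces the case analysis.

The same argument gives the rateless version of the theorem. It also lowers the
required average message length from $\Omega(\eps^{-6})$ to $\eps^{-2}$, and
the failure probability for $n$-round protocols from $\exp(-\eps^6n)$ to
$\exp(-\eps^2n)$.
\end{abstract}

\section{Introduction}

This paper gives a new proof of a theorem of Haeupler and Velingker~\cite{HV}
on the rate at which a conversation can be protected against noise.

\subsection{One-Way and Interactive Coding}

The best rate at which one long message can be protected from an $\eps$
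fraction of bit errors is $1-\Theta(H(\eps))$, where $H$ is the binary entropy
function. A conversation is harder to protect. Each message depends on the
earlier ones, so one misunderstanding can make everything after it useless.
Schulman~\cite{Sch92,Sch96} showed that a constant rate is still possible.

\subsection{Communication Rates of Interactive Coding Schemes}

Kol and Raz~\cite{KR} reached rate $1-O(\sqrt{H(\eps)})$ for alternating
protocols under random errors. Haeupler~\cite{Hae} reached $1-O(\sqrt{\eps})$
against any oblivious adversary and conjectured that this is optimal. Haeupler
and Velingker~\cite{HV} then showed that the one-way rate returns once the
messages have average length $\mathrm{poly}(1/\eps)$.

Their scheme pads the protocol into blocks, sends each block with a rateless
code, authenticates all control information, and resynchronizes the parties by
a search for meeting points. Its analysis distinguishes three kinds of state
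and three kinds of control information, and tracks a potential function
through the resulting cases with the help of twelve constants. We know of no
other proof.

\subsection{Results}

We prove the main theorem of~\cite{HV} in the following stronger form. As in
the formal statement in~\cite[Section~6]{HV}, error fractions are assumed to be
small: below, $\eps_0>0$ is an absolute constant.

\begin{theorem}\label{thm:main}
Let $0<\eps\le\eps_0$. Every $n$-round protocol with average message length
$\ell\ge\eps^{-2}$ has a simulation of rate $1-\Theta(H(\eps))$, over the same
alphabet and with private randomness only, that succeeds with probability at
least $1-\exp(-\eps^2n)$ against every oblivious adversary with error
fraction~$\eps$.
\end{theorem}

The proof in~\cite{HV} requires $\ell=\Omega(\eps^{-6})$ and gives failure
probability $\exp(-\eps^6n)$. We also recover the second theorem of that paper,
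in which the error fraction is not known in advance.

\begin{theorem}\label{thm:rateless}
Let $0<\eta\le\eps_0$. Every $n$-round protocol with average message length
$\ell\ge\eta^{-2}$ has a single, unending simulation with shared randomness
that has the following property. For every $0\le\eps\le\eps_0$ there is
$N=n(1+O(H(\eps))+O(H(\eta)))$ such that, if an oblivious adversary corrupts at
most $\eps N$ of the first $N$ rounds, then parties who stop after round $N$
succeed with probability at least $1-\exp(-\eta^2n)$.
\end{theorem}

Our scheme has no padding, meeting points or authentication. Apart from
textbook inequalities, the only result we quote is the existence of small-bias
sample spaces. The price is computational: we decode long codes by exhaustive
search, whereas the iterations of~\cite{HV} use only codes of constant length.
Neither the theorems above nor their counterparts in~\cite{HV} make a claim
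about running time.

\subsection{Further Related Works}

From~\cite{HV} we keep the plan of sending data with a rateless code while
hiding the control bits at random positions. For one-way communication, control
information was hidden earlier by Guruswami and Smith~\cite{GS}, and feedback
was used to adapt the rate to an individual noise sequence in~\cite{SF,ESSG}.
Comparing hashes of transcripts goes back to~\cite{Sch92}. Seeding the hashes
with an exchanged small-bias string follows~\cite{Hae}.

Tree codes, the count of wrong decodings in Lemma~\ref{lem:bad}, and the style
of potential argument in Lemma~\ref{lem:potential} are due to
Schulman~\cite{Sch96}. The linear tree code we use is also known;
see~\cite{SH,Pud}. Recomputing a joint state from tree-coded histories has a
precedent in the quantum scheme of Brassard et al.~\cite{BNTTU}, and Gelles et
al.~\cite{GHKRW} combine tree codes with hashing at rates close to one.
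Lemma~\ref{lem:code} joins the Gilbert--Varshamov argument to minimum
description length decoding~\cite{Ris}. Our contribution is the stack of
Section~\ref{sec:stack} and the analysis it allows.

\section{Preliminaries}

An $n$-round protocol $\Pi$ is described by a tree whose nodes are the binary
strings of length at most~$n$. (For larger alphabets see
Remark~\ref{rem:alphabet}.) Each internal node is owned by Alice or by Bob, and
both know who owns what. The owner's input selects one child of the node.
Following these selections from the root leads to a leaf, the
\emph{transcript}. Any coins used by $\Pi$ are treated as part of the inputs.

A \emph{simulation} of $\Pi$ is a protocol for the noisy channel. It
\emph{succeeds} if both parties output the transcript. If it takes $N$ rounds,
its \emph{rate} is $n/N$.

\subsection{Communication Channels}

We use the model of~\cite{HV}. In each round each party either sends a bit or
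listens. An \emph{oblivious adversary} makes all its choices before the
execution, independently of the simulation's coins. With error fraction $\eps$,
it chooses at most $\eps N$ rounds to corrupt, and for each of them whether the
bit is flipped or replaced by a specified value. It also chooses, free of
charge, the bits heard in any round in which both parties listen. If both send,
nothing is heard. Throughout the analysis we fix the inputs and the adversary's
choices.

\subsection{Standard Tools}

Logarithms are to base two. Let $V(k,d)$ be the number of $k$-bit strings of
weight at most~$d$. It is nondecreasing in both arguments. For integers
$d,d'\ge0$,
\begin{equation}\label{eq:vol}
V(k,d+d')\le V(k,d)\,V(k,d'),\qquad V(k,d)\,V(k',d')\le V(k+k',d+d'),
\end{equation}
by adding and by concatenating strings, respectively. We also use the bound
$\log V(k,\gamma k)\le kH(\gamma)$ for $\gamma\le1/2$, and the subadditivity
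of~$H$.

\begin{fact}\label{fact:chernoff}
Let $Z_1,\dots,Z_T\in[0,1]$ satisfy $\E[Z_t\mid Z_1,\dots,Z_{t-1}]\le\mu_t$ for
constants $\mu_t$ with sum at most~$\mu$. Then
$\Pr[\sum_t Z_t>2\mu+a]\le2^{-a}$ for every $a\ge0$.
\end{fact}

Indeed, $2^z\le1+z$ on $[0,1]$, so $\E[2^{\sum_t Z_t}]\le e^{\mu}\le2^{2\mu}$,
and Markov's inequality applies.

\begin{fact}[\cite{NN,AGHP}]\label{fact:bias}
For $L\ge1$ and $0<\delta\le1/2$, a seed of $O(\log(L/\delta))$ uniform bits
can be mapped to a string $\rho\in\F_2^L$ that is \emph{$\delta$-biased}:
$|\E(-1)^{\langle v,\rho\rangle}|\le\delta$ for every nonzero $v\in\F_2^L$.
\end{fact}

The indicator of a system of linear equations in $\rho$ is an average of
functions $\pm(-1)^{\langle v,\rho\rangle}$. Hence a $\delta$-biased string and
a uniform string satisfy any such system with probabilities that differ by at
most~$\delta$.

\section{Average Message Length and Message Sets}

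A \emph{message} is a maximal stretch of rounds with the same owner on a path
from the root to a leaf.

\begin{definition}[\cite{HV}]
The \emph{average message length} $\ell$ of $\Pi$ is $n$ divided by the largest
number of messages on such a path. In particular, $\ell\le n$.
\end{definition}

For an internal node $z$, let $M_z$ be the set of strings that its owner might
say before her turn ends. That is, $x\in M_z$ if $zx$ is the first node on the
way from $z$ to $zx$ that is a leaf or belongs to the other party. The set
$M_z$ is prefix-free and known to both parties. The owner's input selects one
element of it, which we call \emph{the owner's message at $z$}. By convention a
leaf $z$ belongs to Alice, and $M_z$ consists of the empty string.

\section{Warmup: Sending a Single Message}

Suppose the sender of a message could see when the receiver has guessed it. She
could then send chunks of an infinite codeword until the guess is right. The
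next lemma shows that this costs little more than the length of the message
plus twice the entropy of the noise.

\begin{lemma}\label{lem:code}
Let $M$ be a finite, nonempty, prefix-free set of strings, and let $b\ge1$.
There are infinite sequences $C(x)$ of $b$-bit chunks, for $x\in M$, and a
decoder $\Dec$ with values in $M$, such that the following holds. If $y$
consists of $j\ge0$ chunks, differs from the first $j$ chunks of $C(x)$ in at
most $d$ bits, and $\Dec(y)\ne x$, then
\[
 j(b-1)\le|x|+2\log V(jb,d).
\]
\end{lemma}

\begin{proof}
Write $\Delta_j(x,x')$ for the Hamming distance between the first $j$ chunks of
$C(x)$ and of $C(x')$. We arrange that, for all $x\ne x'$ and $j\ge1$,
\begin{equation}\label{eq:gv}
 j(b-1)\le\min(|x|,|x'|)+\log V(jb,\Delta_j(x,x')).
\end{equation}
Treat the elements of $M$ in order of length. When $x$ is reached, try a
uniformly random $C(x)$. For an earlier $x'$ and a given $j$, the $jb$-bit
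words that violate~\eqref{eq:gv} form a Hamming ball, possibly empty, with
fewer than $2^{j(b-1)-|x'|}$ elements. So some violation occurs with
probability at most $\sum_{x'\ne x}\sum_{j\ge1}2^{-j-|x'|}$. This is less than
$1$ by Kraft's inequality, and a suitable $C(x)$ exists.

Let $\Dec(y)$ be an $x'$ that minimizes $|x'|+\log V(jb,d')$, where $d'$ is the
distance from $y$ to the first $j$ chunks of $C(x')$. The claim is trivial for
$j=0$. If $j\ge1$ and $x'\ne x$, then $\Delta_j(x,x')\le d'+d$, so
\eqref{eq:gv}, \eqref{eq:vol} and minimality give
\[
 j(b-1)\le|x'|+\log V(jb,d')+\log V(jb,d)\le|x|+2\log V(jb,d).\qedhere
\]
\end{proof}

We write $C_z$ and $\Dec_z$ for the code and decoder that the lemma gives for
$M_z$.

\section{Conceptual Challenges and Key Ideas}

To learn whether the guess is right, the parties exchange short hashes at
positions hidden from the adversary. These hashes will sometimes be corrupted
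and sometimes collide, so the parties must be able to go back. Two ideas make
this easy to analyze.

\paragraph{One history in place of two.}
If each party backtracks on its own, the two must later discover how far apart
they are. We instead define one stack as a fixed function of all hashes
\emph{sent} so far. The hashes travel through a tree code, so in most
iterations each party knows all of them and can compute the stack from scratch.
There is then nothing to resynchronize.

\paragraph{Backtracking by one iteration.}
The stack holds the numbers of the iterations whose data is in use, together
with markers that end messages. A backward step removes one symbol. Removing a
marker reopens a message but keeps the data received for it. Thus any failure
of the control mechanism causes one wrong step and spoils at most one chunk,
which Lemma~\ref{lem:code} absorbs as noise. Failures need not be detected or
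told apart.

\section{Main Result: Interactive Coding for Oblivious Adversarial Errors}

We describe the scheme with shared randomness, and remove this assumption in
Section~\ref{sec:exchange}.

\subsection{Parameters}

Given a small $\eta>0$, put
\[
 p=\lceil\log(1/\eta)\rceil,\qquad c=8(2p+1),\qquad
 m=\lceil1/(\eta p)\rceil,\qquad s=2cm,\qquad b=s-2c.
\]
Then $\eta p=O(H(\eta))$, and
\begin{equation}\label{eq:params}
 32/\eta\le s\le96/\eta,\qquad b-1\ge(1-2/m)s\ge(1-2\eta p)s.
\end{equation}

The simulation proceeds in \emph{iterations} of $s$ rounds. Each iteration is
cut into $m$ windows of $2c$ rounds, and one of these, chosen uniformly and
independently, is its \emph{control window}. Alice sends in the first half of
the control window and Bob in the second. The other $b$ rounds carry data.

Iteration $t$ also has its own uniformly random $p\times(n+1)$ matrix $A_t$
over $\F_2$. The \emph{hash} $h_t(z)$ of a node $z$ is $A_t$ applied to the
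$(n+1)$-bit vector $z10\cdots0$. Two distinct nodes have the same hash with
probability $2^{-p}\le\eta$.

\subsection{Control Information}

In each iteration each party forms a \emph{control symbol} consisting of two
hashes. It sends its sequence of control symbols with the following tree code,
taking $q=2p$.

\begin{lemma}\label{lem:tree}
Let $q\ge1$ and $c\ge8(q+1)$. There is a map $E$ from finite sequences of
$q$-bit symbols to $c$-bit \emph{labels} with the following property. Encode
$u=(u_1,\dots,u_t)$ as $E(u_1),E(u_1,u_2),\dots,E(u_1,\dots,u_t)$, and decode a
received string to a sequence whose encoding is nearest. If the result first
differs from $u$ at position $t-j+1$, then more than $jc/8$ bits of the last
$j$ labels were received incorrectly.
\end{lemma}

\begin{proof}
Take independent uniform $c\times q$ matrices $G_1,G_2,\dots$ over $\F_2$, and
let $E(u_1,\dots,u_t)=\sum_{i\le t}G_{t+1-i}u_i$. If $v_1\ne0$, the encoding of
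$(v_1,\dots,v_j)$ is uniform on $\F_2^{jc}$, because its $r$th label is
$G_rv_1$ plus a function of $G_1,\dots,G_{r-1}$. By Hoeffding's inequality it
has weight at most $jc/4$ with probability at most $e^{-jc/8}<2^{-j(q+1)}$. The
sum of these probabilities over all $j\ge1$ and all such $v$ is less than~$1$.
Fix matrices for which none of these events occurs.

By linearity and shift invariance, the encodings of $u$ and of the decoded
sequence differ in more than $jc/4$ bits, all in the last $j$ labels. The
received string is at least as close to the second encoding as to the first, so
it is wrong on at least half of these bits.
\end{proof}

\subsection{The Stack and Backtracking}\label{sec:stack}

A \emph{stack} is a word whose symbols are iteration numbers and the marker
$\mk$. The \emph{true stack} $W_t$ after iteration $t$ is defined as follows.
Let $W_0$ be empty. If Alice's control symbol in iteration $t$ is $(f,g)$ and
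Bob's is $(f',g')$, then
\begin{equation}\label{eq:rule}
 W_t=\begin{cases}
  W_{t-1}\text{ with its last symbol, if any, deleted}&\text{if }f\ne f',\\
  W_{t-1}\text{ with $t$ appended}&\text{if $f=f'$ and $g\ne g'$},\\
  W_{t-1}\text{ with $\mk$ appended}&\text{if $f=f'$ and $g=g'$}.
 \end{cases}
\end{equation}

Each party keeps a permanent record $y_t\in\{0,1\}^b$ of the data it heard in
iteration~$t$. To \emph{read} a stack, the party splits it as
$R_1\mk R_2\mk\cdots\mk R_{k+1}$, where each \emph{run} $R_i$ is a possibly
empty list of iteration numbers. Starting with the root $z_0$, it sets
$z_i=z_{i-1}x_i$ for $i=1,\dots,k+1$, where
\[
 x_i=\begin{cases}
  \text{its own message at }z_{i-1}&\text{if it owns }z_{i-1},\\
  \Dec_{z_{i-1}}\bigl((y_t)_{t\in R_i}\bigr)&\text{otherwise}.
 \end{cases}
\]
We call $z_k$ its \emph{settled node} and $z_{k+1}$ its \emph{tentative node}.

\subsection{Pseudocode}

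In iteration $t$, each party does the following. Steps 3 and 4 are interleaved
according to the position of the control window.
\begin{enumerate}
\item Decode the $t-1$ labels received so far. Apply~\eqref{eq:rule} to the
decoded control symbols and your own, to obtain an estimate $S$ of $W_{t-1}$.
\item Read $S$, obtaining a settled node $z$ and a tentative node $zx$. Your
control symbol is $(h_t(z),h_t(zx))$.
\item In your half of the control window, send the label of your $t$ control
symbols. In the other half, listen.
\item If you own $z$, send chunk $r+1$ of $C_z(x)$ in the data rounds, where
$r$ is the length of the last run of $S$, and set $y_t=0^b$. Otherwise listen,
and let $y_t$ be what you hear.
\end{enumerate}
To stop after iteration $T$, estimate $W_T$ as in Step~1 and output the settled
node of the estimate.

\subsection{Analysis of the Coding Scheme}

Consider $T$ iterations, that is, $N=sT$ rounds, of which at most $\eps N$ are
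corrupted.

\subsubsection{Clean Stacks and Good Iterations}

\begin{definition}
A stack is \emph{clean} if Alice and Bob read the same settled node from it.
Since records never change, it does not matter when they read it.
\end{definition}

\begin{lemma}\label{lem:clean}
If a clean stack has $k$ markers, then the strings $x_1,\dots,x_k$ read by
either party are the first $k$ messages of the transcript (empty once the leaf
is reached). Every prefix of a clean stack is clean.
\end{lemma}

\begin{proof}
The sets $M_z$ are prefix-free, so $z_k$ determines $x_1,\dots,x_k$ one after
another. Hence both parties read the same $z_0,\dots,z_k$. Each $x_i$ with
$i\le k$ is therefore the one read by the owner of $z_{i-1}$, namely the
owner's message there. From a prefix with $i$ markers, both parties read the
settled node $z_i$.
\end{proof}

\begin{definition}
An iteration has a \emph{collision} if the two settled nodes or the two
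tentative nodes found in Step~2 are different but have the same hash. It is
\emph{good} if it has no collision and both parties decode correctly in Step~1.
Otherwise it is \emph{bad}.
\end{definition}

Let $B$ be the number of bad iterations and $Y$ the number of iterations with a
collision. Let $X=\sum_{t\le T}X_t$, where $X_t$ is the fraction of the $t$th
control window that is corrupted.

\subsubsection{Bounding Bad Iterations}

\begin{lemma}\label{lem:bad}
We have $B\le16X+Y$. After iteration $T$, each party decodes correctly all but
at most the last $16X$ of the other's control symbols.
\end{lemma}

\begin{proof}
Suppose that one party's decoding of $t$ labels first errs at position $t-j+1$.
By Lemma~\ref{lem:tree}, the $j$ iterations ending at $t$ contribute more than
$(jc/8)/(2c)=j/16$ to~$X$. This gives the second claim.

For the first, take the largest $t$ at which some decoding is wrong, together
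with its interval of iterations. Then take the largest such $t$ to the left of
that interval, and so on. The chosen intervals are disjoint, so their total
length is at most $16X$, and they cover every such $t$. Hence Step~1 goes wrong
in at most $16X$ iterations.
\end{proof}

\begin{lemma}\label{lem:prob}
For $a\ge0$, each of the events $X>2\eps T+a$ and $Y>4\eta T+a$ has probability
at most $2^{-a}$.
\end{lemma}

\begin{proof}
The corrupted rounds are fixed in advance. So the $X_t$ are independent, and
$\E X_t$ is the corrupted fraction of iteration $t$. These fractions sum to at
most $\eps T$. Next, the control windows and $A_1,\dots,A_{t-1}$ determine the
nodes hashed in iteration $t$, so given these a collision has probability at
most $2\eta$. Apply Fact~\ref{fact:chernoff} to $X$ and to $Y$.
\end{proof}

\subsubsection{Evolution of the Potential Function}

\begin{lemma}\label{lem:potential}
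For every $t\le T$, the stack $W_t$ has a clean prefix of length at least
$t-2B$.
\end{lemma}

\begin{proof}
Let $U$ be the longest clean prefix of the true stack $W$, and define
\[
 \Phi=|U|-(|W|-|U|).
\]
Initially $\Phi=0$. By Lemma~\ref{lem:clean}, appending or deleting a symbol
changes $\Phi$ by exactly one. We claim that every good iteration increases
$\Phi$. In such an iteration both parties read $W$ itself, and the hashes being
compared agree exactly when the nodes do.
\begin{itemize}
\item If $W$ is not clean, the settled nodes differ. The last symbol is
deleted, and $U$ is unchanged.
\item If $W$ is clean and the tentative nodes differ, an iteration number is
appended. The settled nodes do not change, so the longer stack is clean.
\item If $W$ is clean and the tentative nodes agree, a marker is appended. The
common tentative node becomes settled, so the longer stack is clean.
\end{itemize}
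Hence $|U|\ge\Phi\ge t-2B$ after iteration $t$.
\end{proof}

It remains to show that a long clean stack contains the whole transcript.

\begin{lemma}\label{lem:length}
Let $S$ be a clean prefix of some $W_t$ with $t\le T$. If its settled node is
not a leaf, then
\[
 (b-1)|S|\le n+2\log V(N,\eps N+bB)+b(B+2n/\ell).
\]
\end{lemma}

\begin{proof}
Write $S=R_1\mk\cdots\mk R_{k+1}$. By Lemma~\ref{lem:clean} the transcript has
at least $k+1$ messages, so $k+1\le n/\ell$. Call the first of them
$x_1,\dots,x_{k+1}$, and put $z_i=x_1\cdots x_i$.

Fix a run $R_i=(t_1,\dots,t_j)$. Let $B_i$ be the number of its bad iterations,
and let $d_i$ be $bB_i$ plus the number of corrupted rounds in its iterations.
We claim that
\begin{equation}\label{eq:run}
 (b-1)(j+1)\le|x_i|+2\log V(jb,d_i)+b(B_i+2).
\end{equation}
This is clear if $B_i=j$. Otherwise let $t_r$ be the last good iteration of the
run, so that $j-r\le B_i$.

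The symbol $t_u$ can be appended only in iteration $t_u$, and nothing before it
changes while it stays on the stack. So at the start of iteration $t_u$ the
true stack was the part of $S$ before $t_u$. That stack is clean, its settled
node is $z_{i-1}$, and its last run has length $u-1$. If $t_u$ is good, the
owner of $z_{i-1}$ therefore sent chunk $u$ of $C_{z_{i-1}}(x_i)$ while the
other party listened. A bad iteration accounts for at most $b$ wrong bits.
Thus the other party's records $y_{t_1},\dots,y_{t_{r-1}}$ are within distance
$d_i$ of the first $r-1$ chunks of $C_{z_{i-1}}(x_i)$.

The good iteration $t_r$ appended a number, so the tentative nodes differed,
and these records did not decode to $x_i$. By Lemma~\ref{lem:code},
$(r-1)(b-1)\le|x_i|+2\log V(jb,d_i)$. Since $j+1\le(r-1)+B_i+2$, this
proves~\eqref{eq:run}.

Now sum~\eqref{eq:run} over the $k+1$ runs. They consist of distinct
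iterations, so $\sum_i|R_i|b\le N$, $\sum_iB_i\le B$ and
$\sum_id_i\le\eps N+bB$. Also $\sum_i|x_i|\le n$. The second inequality
in~\eqref{eq:vol} combines the logarithms.
\end{proof}

\begin{theorem}\label{thm:core}
There are absolute constants $K,\gamma_0>0$ such that the following holds.
Suppose that $\gamma=\eps+\eta\le\gamma_0$, that $\ell\ge\eta^{-2}$, and that
$N\ge(1+KH(\gamma))n$. Put $a=4\eta^2n$. Then the simulation succeeds in every
execution with $X\le2\eps T+a$ and $Y\le4\eta T+a$.
\end{theorem}

\begin{proof}
Since $n\le sT$, \eqref{eq:params} gives $a=O(\eta T)$. Let
$J=\lfloor16X\rfloor$. By Lemma~\ref{lem:bad}, both $J$ and $B$ are
$O(\gamma T)$, and so $2J+2B\le T$ if $\gamma_0$ is small.

By the same lemma, each party's final estimate arises from $W_{T-J}$ by $J$
applications of~\eqref{eq:rule}, possibly to wrong control symbols. These
delete at most $J$ symbols. By Lemma~\ref{lem:potential}, the first $T-J-2B$
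symbols of $W_{T-J}$ form a clean stack. So its first $T-2J-2B$ symbols form a
clean stack $S$ that is a prefix of both estimates. If the settled node of $S$
is a leaf, it is the transcript by Lemma~\ref{lem:clean}, and both parties
output it.

Otherwise Lemma~\ref{lem:length} applies to $S$. By~\eqref{eq:params}, its left
side is at least
\[
 (1-2\eta p)(1-O(\gamma))N\ge(1-O(H(\gamma)))N.
\]
On its right side, $bB=O(\gamma)N$ and $bn/\ell=O(\eta)N$, and the logarithm is
at most $NH(O(\gamma))=O(H(\gamma))N$. Hence $(1-K'H(\gamma))N\le n$ for an
absolute constant $K'$. This contradicts the bound on $N$ if $K=2K'$ and
$K'H(\gamma_0)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rateless}]
The iterations of the scheme do not depend on $\eps$ or $T$. Let $N$ be the
least multiple of $s$ that Theorem~\ref{thm:core} allows. As
$n\ge\ell\ge\eta^{-2}$, we have $s=O(\eta n)$, and so
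$N=n(1+O(H(\eps))+O(H(\eta)))$. By Lemma~\ref{lem:prob}, the failure
probability is at most $2\cdot16^{-\eta^2n}\le\exp(-\eta^2n)$, where we used
$\eta^2n\ge1$.
\end{proof}

\subsection{Randomness Exchange}\label{sec:exchange}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta=\eps$ and $a=4\eps^2n$. Let $N=sT$ be the least multiple of $s$ that
Theorem~\ref{thm:core} allows for error fraction $2\eps$. Then
$N=n(1+\Theta(H(\eps)))$.

Alice privately chooses the $T$ control windows. Independently, she chooses the
seed of a $\delta$-biased string that supplies all $Tp(n+1)$ entries of
$A_1,\dots,A_T$, where $\delta=2^{-4pT-a}$. We have $\log m=O(p)$,
$a=O(\eps T)$ and $\log n\le\log(sT)=O(pT)$. So by Fact~\ref{fact:bias} her
choices can be written in $\sigma=O(pT)=O(H(\eps))N$ bits.

She sends these bits as a single symbol, using Lemma~\ref{lem:tree} with
$q=\sigma$ and label length
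\[
 N_0=8(\sigma+1)+\lceil16\eps N\rceil=O(H(\eps))N.
\]
The parties then run $T$ iterations. The total length is
$N_0+N=n(1+\Theta(H(\eps)))$, which gives the stated rate. For small $\eps$ we
have $N_0\le N$, so at most $2\eps N<N_0/8$ rounds are corrupted altogether.
Hence Bob always recovers Alice's choices, and the $T$ iterations have error
fraction at most $2\eps$.

Only Lemma~\ref{lem:prob} used the distribution of the matrices, and only for
its bound on~$Y$. Fix the control windows, and let $F$ be the $4pT$-bit list of
all control symbols of both parties. The control symbols of the iterations
before $t$ determine the nodes hashed in iteration~$t$. Therefore $F$
determines $Y$. Moreover, for each list $f$, the event $F=f$ says that certain
nodes determined by $f$ have certain hashes, and this is a system of linear
equations in the matrix entries. Its probability changes by at most $\delta$
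when uniform entries are replaced by $\delta$-biased ones. Summing over $f$,
the probability that $Y>4\eta T+a$ grows by at most $2^{4pT}\delta=2^{-a}$.

By Theorem~\ref{thm:core}, the simulation fails with probability at most
$3\cdot16^{-\eps^2n}\le\exp(-\eps^2n)$, since $\eps^2n\ge1$.
\end{proof}

\begin{remark}\label{rem:alphabet}
Like~\cite{HV}, we have written the proof for bits. For a fixed alphabet of
size $Q$, let a chunk consist of $b$ symbols, let $V$ count $Q$-ary strings,
and use base $Q$ in Lemmas~\ref{lem:code} and~\ref{lem:length}. Then
\eqref{eq:vol} and Kraft's inequality still hold, and
$\log_QV(N,\gamma N)\le N(H(\gamma)+\gamma)$. Send the bits of the labels as
two designated symbols, reading any other symbol as $0$, and write each node as
a distinct vector of $O(n)$ bits before hashing it. Nothing else changes.
\end{remark}

\end{document}
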